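# Kernelization with Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Turing kernel solves an instance in polynomial time with the help of an oracle for short instances. It is a truth-table kernel if it writes down all its queries before any is answered. Dell and van Melkebeek [JACM 2014] proved that $d$-SAT on $n$ variables cannot be compressed to one instance of $O(n^{d-\epsilon})$ bits unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. Their bound does not limit the size of the individual instances once an algorithm may produce $n^d$ of them.

Under the same hypothesis, we show that no polynomial number of instances helps: every truth-table kernel for $d$-SAT with an NP oracle needs queries of essentially $n^d$ bits. We get the corresponding tight bounds for Vertex Cover, $d$-Hitting Set, and $d$-Set Matching. We also determine the effect of allowing more time. For reductions that run in time $2^{O(n^\gamma)}$ and output a disjunction, the optimal size exponent for $d$-SAT is $d-(d-1)\gamma$, unless unsatisfiability has nondeterministic circuits of comparable size. The Sparsification Lemma attains this exponent.

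Both bounds follow from one scheme. We make the answer depend on parities of a few entries of large random tables, at positions that are hard to compute. Short queries can track very few such parities, and this lets us certify unsatisfiability.

## 1 Introduction

A *kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance with parameter $k$ by an equivalent one whose size is bounded by a function of $k$ (see Fomin et al. 2019). For example, Vertex Cover has a kernel with $2k$ vertices, and hence with $O(k^2)$ bits (Nemhauser and Trotter 1975). Nothing forces a preprocessing algorithm to stop at one instance, however. A *Turing kernel* may pass polynomially many small instances to an oracle, and this can be a real advantage. Binkele-Raible et al. (2012) found a natural problem that reduces to a disjunction of instances of size polynomial in $k$, although it is unlikely to have a polynomial kernel.

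For ordinary kernels there is a precise theory of lower bounds. Bodlaender et al. (2009) and Fortnow and Santhanam (2011) ruled out polynomial kernels for many problems under the hypothesis $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$, and Drucker (2015) extended this to randomized compression. Dell and van Melkebeek (2014) found the optimal exponents for satisfiability and covering problems. Dell and Marx (2012) and Hermelin and Wu (2012) treated packing problems.

Lower bounds for Turing kernels are a long-standing open problem. The usual proofs combine many small instances into one, and a Turing kernel can simply ask about each of them. The oracle protocols of Dell and van Melkebeek allow several queries but bound only their total length. Hermelin et al. (2015) developed a completeness theory whose lower bounds rest on a new conjecture about Turing kernels. Witteveen et al. (2019) separated several kinds of kernels using specially constructed problems. We know of no published result that excludes, under the standard hypothesis, even a reduction from Vertex Cover to a disjunction of polynomially many instances with $k^{1.1}$ bits each.

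With enough time, disjunctions do give much smaller instances. The Sparsification Lemma of Impagliazzo, Paturi, and Zane (2001) writes a $d$-CNF formula as a disjunction of $2^{\delta n}$ formulas with $O(n)$ clauses each. Calabro et al. (2006) improved its analysis, and Miltersen et al. (2005) proved lower bounds for decompositions that preserve the set of solutions. This leaves open what can be achieved between polynomial and exponential time by a reduction that only has to preserve the answer.

We make two contributions. First, we determine the optimal size exponent of non-adaptive Turing kernels for the basic satisfiability, covering, and packing problems. Second, we determine the tradeoff between time and size for disjunctive reductions.

### 1.1 Results

A *truth-table kernel* of size $f(k)$ is a polynomial-time algorithm that writes down a list of queries with at most $f(k)$ bits each. It then learns which of them belong to a fixed language $B$, the *oracle*, and decides its input from these answers. It is *disjunctive* if it accepts exactly when some answer is positive. Usually $B$ is the problem itself.

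We parameterize $d$-SAT by the number $n$ of variables. The problem $d$-Hitting Set asks for $k$ elements that meet every member of a family of sets of size at most $d$; the case $d=2$ is Vertex Cover. The problem $d$-Set Matching asks for $k$ disjoint edges in a $d$-uniform hypergraph. Every $d$-CNF formula can be written with $O(n^d)$ bits, and the other two problems have kernels with $O(k^d\log k)$ bits (Fellows et al. 2008; Fomin et al. 2019). Our main result says that parallel queries do not lower these exponents.

**Theorem 1.1.** *Let $\epsilon>0$ and assume $\mathsf{coNP}\not\subseteq\mathsf{NP/poly}$. There is no truth-table kernel with an oracle in NP*

1. *of size $O(n^{d-\epsilon})$ for $d$-SAT, where $d\ge3$,*
2. *of size $O(k^{d-\epsilon})$ for $d$-Hitting Set, where $d\ge2$, or*
3. *of size $O(k^{d-\epsilon})$ for $d$-Set Matching, where $d\ge3$.*

*For disjunctive kernels, these bounds hold with an arbitrary oracle.*

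Giving the ends of every edge a new common neighbor reduces Vertex Cover to Feedback Vertex Set without changing $k$. So the quadratic kernel of Thomassé (2010) also has the optimal exponent among truth-table kernels.

We turn to superpolynomial time. The algorithm behind the Sparsification Lemma gives the following upper bound. Appendix A contains an analysis with the exponents that we need.

**Theorem 1.2** (after Impagliazzo, Paturi, and Zane 2001; Calabro et al. 2006). *Let $0<\gamma<1$. In time $2^{O(n^\gamma)}$ times a polynomial, $d$-SAT reduces to a disjunction of instances with $n^{d-(d-1)\gamma}\log^{O(1)}n$ bits each. In time $2^{O(k^\gamma)}$ times a polynomial, Vertex Cover reduces to a disjunction of instances with $k^{2-\gamma}\log^{O(1)}k$ bits each.*

We show that these exponents are optimal for every $\gamma$. From now on, $k$ denotes the parameter of any of our problems.

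**Theorem 1.3.** *Let $0<\gamma<1$ and $\epsilon>0$. Suppose that a problem from Theorem 1.1 has a disjunctive reduction to some language that runs in time $2^{O(k^\gamma)}$ times a polynomial and makes queries of $O(k^{d-(d-1)\gamma-\epsilon})$ bits. Then, for every $\delta>0$, the unsatisfiable 3-CNF formulas with $s$ clauses are recognized by nondeterministic circuits of size $2^{O(s^{\gamma+\delta})}$.*

A hypothesis on this scale is unavoidable. If the problem can be solved within the allowed time, one query of one bit suffices.

We do not settle the question for adaptive Turing kernels. The hard instances in our proof of Theorem 1.1 can be solved with two rounds of short queries, so that case needs a different construction.

Two recent preprints strengthen the theory of single-instance kernels in other directions. One derives lower bounds from $\mathsf{NP}\ne\mathsf{coNP}$ (arXiv:2612.25558). The other uses reductions that look up entries of a binary table to bound kernels for edge modification problems (arXiv:2612.50795). We use no results from either.

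## 2 Techniques

A *table circuit* is a Boolean circuit $C$ with ordinary gates of fan-in at most two and with $g$ *table gates*. It comes with tables $T_1,\dots,T_g\in\{0,1\}^t$, where $t\ge2$ is a power of two. The $j$-th table gate reads $\log t$ wires as an index $i$ and outputs $T_j[i]$. The size $|C|$ counts inputs and gates, but not table entries. Logarithms are binary.

A *table reduction of degree $d$* to a parameterized problem $\Pi$ is a polynomial-time many-one reduction from the satisfiability of table circuits to $\Pi$ whose output has parameter
$$k=O\bigl(|C|+g\,t^{1/d}\log t\bigr).$$
The next two lemmas turn such a reduction into lower bounds. In both, $d\geq 2$ is an integer.

**Lemma 2.1.** *Let $\Pi$ have a table reduction of degree $d$, and let $\epsilon>0$. Suppose that $\Pi$ has a truth-table kernel of size $O(k^{d-\epsilon})$ that is disjunctive or has an oracle in NP. Then $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.*

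**Lemma 2.2.** *The statement of Theorem 1.3 holds for every problem that has a table reduction of degree $d$.*

We prove them in Sections 4 and 3, respectively. Informally, the scheme is as follows. We fill $D$ tables with random bits and let the answer be the parity of one entry from each. The positions of these entries are the output of a small circuit on an input that is hard to find. There are $t^D$ possible parities, far more than there are queries, and a query that is much shorter than the tables is nearly independent of almost all of them.

If the queries depend on the right parity, its position stands out. We can then certify that most other positions are wrong, and repeating this refutes any unsatisfiable formula. If the queries do not depend on it, we use many such parities to spell out a formula that the oracle never sees. The expected number of positive answers is then essentially the same for every formula, and knowing this number allows us to certify the negative answers.

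All our table reductions start from one normal form. It uses the $d$-partite indexing of Dell and Marx (2012): one choice among $t^{1/d}$ options in each of $d$ classes selects one of $t$ objects.

**Lemma 2.3.** *Let $d\ge2$. From a table circuit we can compute, in polynomial time, a 3-CNF formula $\Phi$ with $O(|C|+g\,t^{1/d}\log t)$ variables and clauses, disjoint sets of variables $U_{j,1},\dots,U_{j,d}$ for each $j\in[g]$, and relations $R_j\subseteq U_{j,1}\times\dots\times U_{j,d}$ such that:*

1. *Every satisfying assignment of $\Phi$ makes exactly one variable in each $U_{j,i}$ true.*
2. *The table circuit is satisfiable if and only if $\Phi$ has a satisfying assignment in which, for every $j$, the true variables of $U_{j,1},\dots,U_{j,d}$ form a tuple of $R_j$.*

*Proof.* Replace the output of the $j$-th table gate by a new input $z_j$. Split its index into $d$ digits, each with at most $2t^{1/d}$ possible values. For $i\ge2$, the set $U_{j,i}$ has one new gate for each value of the $i$-th digit, which tests whether the digit has this value. The set $U_{j,1}$ does the same for the pair formed by the first digit and $z_j$. This takes $O(t^{1/d}\log t)$ gates.

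Let $R_j$ consist of the tuples in which $z_j$ equals the entry of $T_j$ at the index given by the digits. Let $\Phi$ have one variable per input and gate. Its clauses state that all gates are evaluated correctly and that the output of $C$ is 1. ∎

As a first example, we treat the covering problems.

**Lemma 2.4.** *For $d\ge2$, $d$-Hitting Set has a table reduction of degree $d$.*

*Proof.* Apply Lemma 2.3. We create an element for each literal and for each occurrence of a literal in a clause of $\Phi$. The sets are:

- the pairs $\{x,\bar x\}$;
- all pairs of occurrences in the same clause;
- all pairs formed by an occurrence and its literal;
- the set $\{\bar x_1,\dots,\bar x_d\}$, for each $j$ and each tuple $(x_1,\dots,x_d)$ of $U_{j,1}\times\dots\times U_{j,d}$ outside $R_j$.

Let $k$ be the number of variables plus the number of occurrences minus the number of clauses.

A hitting set of size at most $k$ must contain exactly one literal of each variable and all but one occurrence of each clause. It contains the literal of every omitted occurrence, so its literals form a satisfying assignment of $\Phi$. The sets of the last kind ensure that no tuple outside a relation $R_j$ is true. Conversely, an assignment as in Lemma 2.3(2) gives a hitting set of size $k$: take the true literals, and omit one true occurrence from each clause. ∎

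## 3 Lower Bounds for Disjunctive Reductions

We call a 3-CNF formula with at most $s$ variables and at most $s$ clauses an *$s$-formula*. Throughout, $s$ is sufficiently large.

Fix $\lambda\le s$. A *key* is a circuit with $s$ inputs, at most $s\log^3s$ gates, and $1+\lambda$ outputs. The first output is its *flag*, and the others form an *address* in $\{0,1\}^\lambda$. A key $\kappa$ is *valid* if some input raises the flag and all such inputs give the same address. We denote that address by $a(\kappa)$.

An *excluder* is a nondeterministic circuit with inputs $(\kappa,a)$ that has two properties.

- (Completeness) For every key $\kappa$, it accepts $(\kappa,a)$ for at least half of the addresses $a$.
- (Soundness) For every valid key $\kappa$, it rejects $(\kappa,a(\kappa))$.

**Lemma 3.1.** *If there is an excluder of size $Z$, then the unsatisfiable $s$-formulas are recognized by a nondeterministic circuit of size $\mathrm{poly}(s,2^\lambda,Z)$.*

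Our excluders certify that a query is nearly independent of a parity. Let $T=(T_1,\dots,T_D)$ be a *block* of $D$ tables of length $t$. We identify addresses of length $\lambda=D\log t$ with tuples $a\in[t]^D$, and we write
$$\pi_a(T)=T_1[a_1]\oplus\dots\oplus T_D[a_D].$$

**Lemma 3.2.** *Let $T$ be a uniformly random block, and let $\rho$ be independent of $T$. Let $q(T,\rho)$ take at most $2^m$ values for each fixed $\rho$. Let $\Delta(a)$ be the statistical distance between the distributions of $q$ conditioned on $\pi_a(T)=0$ and on $\pi_a(T)=1$. For a uniformly random address $a$,*
$$\mathbb E\,\Delta(a)\le 2\left(\frac{4(m+D)}{Dt}\right)^{D/4}.$$

We postpone the proofs of these lemmas to §3.1 and §3.2. The last ingredient is known; Drucker (2015) used such certificates against randomized kernels.

**Lemma 3.3.** *For $0<\beta<1$, there is a nondeterministic circuit of size $\mathrm{poly}(S,1/\beta)$ that receives two sampling circuits of size at most $S$. It accepts if their output distributions have statistical distance at most $\beta^2/15$, and it rejects if the distance is at least $\beta$.*

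*Proof.* With the thresholds $1/3$ and $2/3$, this promise problem is in AM (Sahai and Vadhan 2003, with Fortnow 1989 and Aiello and Håstad 1991). It therefore has nondeterministic circuits of polynomial size. Replace each distribution by $r=\lceil4/\beta^2\rceil$ independent copies. A distance of at most $\beta^2/15$ becomes at most $r\beta^2/15\le1/3$. By Hoeffding's inequality, a distance of at least $\beta$ becomes at least $1-2e^{-r\beta^2/2}>2/3$. ∎

A uniform block conditioned on a value of $\pi_a$ is easy to sample: draw a uniform block and flip $T_1[a_1]$ if necessary. We always pad a list of queries to a fixed length $M$, a power of two, with a dummy query whose answer is negative. A *random query* is the pair formed by a uniformly random $J\in[M]$ and the $J$-th query.

*Proof of Lemma 2.2.* We may assume that $\epsilon<1$, that $\gamma+\delta<1$, and that $(d-1)\delta\le\epsilon/2$. Let $D=\lceil s^{\gamma+\delta}\rceil$, and let $t$ be the largest power of two that is at most $(s/D)^d$. Then $\lambda=D\log t\le s$.

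Given a key $\kappa$ and a block $T$, we build a table circuit that evaluates $\kappa$ on its input and obtains an address $a$. It outputs 1 if the flag is raised and $\pi_a(T)=1$. If $\kappa$ is valid, this circuit is satisfiable exactly when $\pi_{a(\kappa)}(T)=1$.

We apply the table reduction, followed by the assumed disjunctive reduction. The intermediate instance has length $\mathrm{poly}(s)$ and parameter $O(s\log^3s)$. Hence the running time and the number $M$ of queries are $2^{o(D)}$. Each query takes at most $2^m$ values, where
$$m\le s^{d-(d-1)\gamma-\epsilon+o(1)}.$$
On the other hand, $Dt=\Omega(s^{d-(d-1)\gamma-\epsilon/2})$ and $t\to\infty$. It follows that $4(m+D)/(Dt)\le1/16$.

Let $\Delta(\kappa,a)$ be the statistical distance between the distributions of a random query conditioned on $\pi_a(T)=0$ and on $\pi_a(T)=1$. Our excluder applies Lemma 3.3 to these distributions with $\beta=1/M$, where we take $M\ge2$. Its size is $2^{O(D)}$.

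For completeness, Lemma 3.2 gives $\mathbb E_a\,\Delta(\kappa,a)\le2^{1-D}$ for every key $\kappa$. By Markov's inequality, the fraction of addresses with $\Delta(\kappa,a)>\beta^2/15$ is at most $30M^22^{-D}\le1/2$.

For soundness, let $\kappa$ be valid. If $\pi_{a(\kappa)}(T)=0$, no query has a positive answer. If $\pi_{a(\kappa)}(T)=1$, a random query has a positive answer with probability at least $1/M$. So $\Delta(\kappa,a(\kappa))\ge\beta$.

Lemma 3.1 now gives nondeterministic circuits of size $2^{O(s^{\gamma+\delta}\log s)}$ for the unsatisfiable $s$-formulas. Since $\delta$ can be arbitrarily small, the claim follows. ∎

### 3.1 Refuting a Formula with an Excluder

We isolate one satisfying assignment and then maintain a short list of candidates for it. This strategy comes from work on membership comparable sets (see Sivakumar 1999).

*Proof of Lemma 3.1.* We use hash functions $w\mapsto Hw+c$ over $\mathbb F_2$, where $H$ is a Toeplitz matrix. This family is pairwise independent. For $O(s)$ input and output bits, fast polynomial multiplication gives its members circuits of size $O(s\log^2s)$.

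Let $\psi$ be a satisfiable $s$-formula. For a random hash function $f$ with a random output length in $[s+2]$, the condition
$$\varphi(w):\quad \psi(w)\ \wedge\ f(w)=0$$
has exactly one solution with probability $\Omega(1/s)$ (Valiant and Vazirani 1986). There are $2^{O(s\log s)}$ formulas, so we can hard-wire $\mathrm{poly}(s)$ functions $f$ such that every satisfiable $s$-formula is isolated by one of them. It remains to give a nondeterministic test that accepts $\varphi$ if it has no solution and rejects it if it has exactly one. The circuit accepts $\psi$ if this test accepts for every hard-wired $f$.

The test keeps a list $L$ of prefixes, initially containing the empty string. For $j=1,\dots,s$, it extends every prefix by one bit in both ways. It then repeats the following step while $|L|>2^\lambda$.

> Guess a hash function $h\colon\{0,1\}^j\to\{0,1\}^\lambda$ and a prefix $p\in L$. Let $\kappa$ be the key with flag $\varphi(w)$ and address $h(w_1,\dots,w_j)$. Guess and verify an accepting computation of the excluder on $(\kappa,h(p))$, and remove $p$ from $L$.

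The circuit $\kappa$ has $O(s\log^2s)$ gates, so it is indeed a key. At the end, the test accepts if no string in $L$ satisfies $\varphi$. It performs at most $s2^\lambda$ removal steps.

Suppose that $\varphi$ has exactly one solution $w$. Every key that the test builds is then valid, with address $h(w_1,\dots,w_j)$. By soundness of the excluder, a prefix of $w$ is never removed, and the test rejects.

Suppose that $\varphi$ has no solution. We must show that a removal step is always possible. Fix $2^\lambda$ members of $L$. A random $h$ causes fewer than $2^{\lambda-1}$ collisions among them in expectation, so some $h$ maps $L$ to more than $2^{\lambda-1}$ addresses. By completeness, the excluder accepts one of these addresses for the corresponding key. ∎

### 3.2 Short Queries and Parities

Estimates like Lemma 3.2 are familiar from cryptography against bounded storage and from one-way communication complexity (Maurer 1992; Gavinsky et al. 2008). We give a direct proof.

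*Proof of Lemma 3.2.* By convexity of the statistical distance, we may fix $\rho$. Let $\chi_a=(-1)^{\pi_a}$. Since $\pi_a(T)$ is an unbiased bit,
$$\Delta(a)=\mathbb E\,\bigl|\mathbb E[\chi_a(T)\mid q]\bigr|.$$
Draw $T$ uniformly, and draw $T'$ uniformly among the blocks with the same value of $q$. Put
$$c_j=\frac1t\sum_{i\in[t]}(-1)^{T_j[i]+T'_j[i]},\qquad X=\frac t4\sum_{j=1}^Dc_j^2 .$$
The Cauchy–Schwarz inequality and the inequality of arithmetic and geometric means give
$$\mathbb E_a\,\Delta(a)^2\le\mathbb E\bigl[\chi_a(T)\chi_a(T')\bigr]=\mathbb E\prod_jc_j\le\mathbb E\left(\frac{4X}{Dt}\right)^{D/2}.\tag{1}$$

Suppose for a moment that $T$ is fixed and $T'$ is uniform over *all* blocks. Then the $c_j$ are independent and satisfy $\mathbb E\,e^{\theta c_j}\le e^{\theta^2/(2t)}$ for all real $\theta$. With an independent standard Gaussian $G$, we get
$$\mathbb E\,e^{tc_j^2/4}=\mathbb E\,e^{Gc_j\sqrt{t/2}}\le\mathbb E\,e^{G^2/4}=\sqrt2 .$$
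Thus $\sum_{T'}e^X\le2^{Dt+D/2}$ for every $T$.

In the actual experiment, each pair $(T,T')$ from a fiber $F$ of $q$ has probability $2^{-Dt}/|F|$. So each fiber contributes at most $2^{D/2}$ to $\mathbb E\,e^X$. With $v=m+D$, this gives $\mathbb E\,e^X\le2^{m+D/2}\le e^v$.

The function $x^{D/2}e^{-x}$ decreases for $x\ge v$, and hence $X^{D/2}\le v^{D/2}(1+e^{X-v})$. Therefore $\mathbb E\,X^{D/2}\le2v^{D/2}$. Substituting this into (1) and taking square roots proves the lemma. ∎

## 4 Lower Bounds for Truth-Table Kernels

A general truth-table kernel could find the address of a key with its queries and then read the parity from its input. We therefore use many parities and let them encode a formula that still has to be decided. The second case below ends with the counting argument that Feigenbaum and Fortnow (1993) introduced for random self-reductions.

*Proof of Lemma 2.1.* We may assume $\epsilon<1$. For every large $s$, we construct a nondeterministic circuit of size $\mathrm{poly}(s)$ for the unsatisfiable $s$-formulas.

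**The instances.** Encode $s$-formulas by strings of length $\ell=O(s\log s)$, so that every string $z\in\{0,1\}^\ell$ stands for a formula. Let $t$ be the least power of two that is at least $s^{12d^2/\epsilon}$. Let $D$ be a constant to be chosen below, and let $\lambda=D\log t$.

Given keys $\kappa_1,\dots,\kappa_\ell$ and blocks $T^1,\dots,T^\ell$, we build a table circuit with inputs $w_1,\dots,w_\ell,y$. It evaluates $\kappa_i$ on $w_i$ and lets $z_i$ be the parity of $T^i$ at the resulting address. It outputs 1 if all flags are raised and $y$ satisfies the formula $z$. For valid keys, the table circuit is satisfiable exactly when the formula
$$\bigl(\pi_{a(\kappa_1)}(T^1),\dots,\pi_{a(\kappa_\ell)}(T^\ell)\bigr)$$
is satisfiable.

We apply the table reduction and then the kernel. The circuit has size $O(s^3)$ and has $\ell D$ table gates, so the parameter is $O(s^3t^{1/d})$. Each query therefore has
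$$O(s^{3d}t^{1-\epsilon/d})=O(t^{1-3\epsilon/(4d)})$$
bits. Put $\eta=\epsilon/(2d)$. For large $s$, the base of the power in Lemma 3.2 is at most $t^{-\eta}$.

Also, for large $s$ we have $\ell D\le s^2$. So the number of queries satisfies $M\le t^c$ for a constant $c$ that does not depend on $D$. We set
$$D=\left\lceil\frac{4(3c+1)}\eta\right\rceil,\qquad\beta=\frac1{100\,\ell M}.$$

**Contexts.** A *context* $X$ consists of an index $i\in[\ell]$, valid keys $\kappa_j$ for all $j\ne i$, and bits $z_1,\dots,z_{i-1}$. For a context $X$ and an arbitrary key $\kappa$, consider the following experiment. Set $\kappa_i=\kappa$ and draw the blocks independently. For $j<i$, the block $T^j$ is uniform subject to $\pi_{a(\kappa_j)}(T^j)=z_j$; all other blocks are uniform. Output a random query.

Let $\Delta_X(\kappa,a)$ be the statistical distance between the outputs conditioned on $\pi_a(T^i)=0$ and on $\pi_a(T^i)=1$. We apply Lemma 3.2, letting $\rho$ consist of $J$ and the blocks other than $T^i$. This gives
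$$\mathbb E_a\,\Delta_X(\kappa,a)\le2t^{-\eta D/4}\le2t^{-3c-1}\tag{2}$$
for all $X$ and $\kappa$. We say that $X$ *exposes* a valid key $\kappa$ if $\Delta_X(\kappa,a(\kappa))\ge\beta$.

**Case 1: for every nonempty set of valid keys, some context exposes at least a $\beta$-fraction of it.** There are at most $2^{s^2}$ keys. By choosing contexts greedily, we find at most $s^2/\beta$ of them such that every valid key is exposed by one. We hard-wire these contexts, together with the addresses of their keys.

Our excluder accepts $(\kappa,a)$ if, for every chosen context $X$, the circuit of Lemma 3.3 accepts the two distributions that define $\Delta_X(\kappa,a)$. It has size $\mathrm{poly}(s)$, and it is sound because every valid key is exposed. By (2) and Markov's inequality, the fraction of addresses that it rejects for any one key is at most
$$\frac{s^2}\beta\cdot\frac{15}{\beta^2}\cdot2t^{-3c-1}=O\!\left(\frac{s^2\ell^3}{t}\right)\le\frac12 .$$
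Since $2^\lambda=t^D$ is polynomial in $s$, Lemma 3.1 gives the required circuit.

**Case 2: there is a nonempty set $K$ of valid keys of which every context exposes less than a $\beta$-fraction.** For $z\in\{0,1\}^\ell$ and $0\le i\le\ell$, we define an experiment $H_i(z)$. Draw $\kappa_1,\dots,\kappa_\ell$ independently and uniformly from $K$. For $j\le i$, draw $T^j$ uniformly subject to $\pi_{a(\kappa_j)}(T^j)=z_j$, and draw the remaining blocks uniformly. Let $p_i(z)$ be the probability that a random query has a positive answer.

In $H_{i-1}(z)$, the parity of $T^i$ is unbiased, while in $H_i(z)$ it equals $z_i$. For fixed keys, the two probabilities therefore differ by at most $\Delta_X(\kappa_i,a(\kappa_i))/2$. Here $X$ is the context formed by $i$, the other keys, and $z_1,\dots,z_{i-1}$. The key $\kappa_i$ is independent of $X$, so it is exposed with probability less than $\beta$. The expected distance is thus at most $2\beta$, and
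$$|p_i(z)-p_{i-1}(z)|\le\beta .$$
The number $\mu=Mp_0(z)$ does not depend on $z$. Summing over $i$ shows that, for every $z$, the expected number of positive answers in $H_\ell(z)$ is within $M\ell\beta=1/100$ of $\mu$.

Every instance produced in $H_\ell(z)$ has the same answer as the formula $z$. For a disjunctive kernel, the number of positive answers is thus 0 when $z$ is unsatisfiable and at least 1 when $z$ is satisfiable. So Case 2 cannot occur for such a kernel, whatever its oracle. From now on, the oracle is in NP.

A *seed* consists of $\ell$ random keys from $K$, their addresses, and $\ell$ uniform blocks. Given $z$, flipping at most one entry per block turns a seed into a sample from $H_\ell(z)$. Take $r=10^4M^2(\ell+1)$ independent seeds. For fixed $z$, Hoeffding's inequality shows that the average number of positive answers deviates from its expectation by more than $1/100$ with probability at most $2e^{-2(\ell+1)}<2^{-\ell}$. Hence we can fix the seeds so that, for every $z$, the total number of positive answers in the $r$ runs lies between
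$$r\left(\mu-\tfrac1{50}\right)\quad\text{and}\quad r\left(\mu+\tfrac1{50}\right).$$
We hard-wire these seeds and the lower threshold, rounded up.

On input $z$, our circuit computes the queries of all $r$ runs. It guesses at least $r(\mu-1/50)$ positions in these lists and verifies an NP-witness for the query at each. It treats all other answers as negative and completes each run within the time bound of the kernel. It accepts if more than half of the runs reject.

A guess that passes the verification exists, since we can choose all positive queries. Every guess that passes misses at most $r/25$ positive answers and creates no false positive. So at least $24r/25$ runs receive only correct answers, and the circuit accepts exactly the unsatisfiable formulas. ∎

The proof works unchanged for non-uniform kernels. It therefore also covers randomized truth-table kernels with bounded error and an NP oracle: repeat such a kernel with hard-wired coins and take the majority.

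## 5 Table Reductions for Satisfiability and Packing

It remains to treat the other two problems in Theorem 1.1.

**Lemma 5.1.** *For $d\ge3$, both $d$-SAT and $d$-Set Matching have table reductions of degree $d$.*

*Proof.* Apply Lemma 2.3. For $d$-SAT, add to $\Phi$ the clause $\bar x_1\vee\dots\vee\bar x_d$ for each $j$ and each tuple of $U_{j,1}\times\dots\times U_{j,d}$ outside $R_j$.

For $d$-Set Matching, we first construct an exact cover instance with sets of size at most $d$. We use the ring gadget from the hardness proof for three-dimensional matching (Garey and Johnson 1979). For a variable $x$ with $r-1$ occurrences, create ring elements $e_1,\dots,e_{2r}$ and *tips* $p_1,\dots,p_{2r}$. Add the sets $\{e_i,e_{i+1},p_i\}$, with indices modulo $2r$. No other set will contain ring elements, so an exact cover takes either all even or all odd sets of the ring. We read the first choice, which leaves the odd tips free, as making $x$ true.

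Give each positive occurrence of $x$ its own odd tip, and each negative occurrence its own even tip. If $x$ belongs to a set $U_{j,i}$, reserve one more odd tip as its *port*. Then add the following.

- For each clause, add a new element $c$ and the sets $\{c,p\}$, where $p$ ranges over the tips of its occurrences.
- For each tip that is not a port, add its singleton set.
- For each tuple in a relation $R_j$, add the set of its $d$ ports.

An exact cover defines an assignment that satisfies $\Phi$, because every clause element is covered together with a free tip. By Lemma 2.3(1), the rings leave exactly $d$ ports free for each $j$, and these can only be covered by a tuple of $R_j$. Conversely, an assignment as in Lemma 2.3(2) gives an exact cover, with singletons covering the remaining tips.

Let $N$ be the number of elements, which is linear in the size of $\Phi$. Add $(d-1)N$ dummy elements. The edges of our hypergraph are the $d$-sets whose non-dummy part is empty or is one of the sets above. We set $k=N$, so a solution is a perfect matching. Such a matching induces an exact cover. Conversely, an exact cover with $h\le N$ sets can be padded with $dh-N$ dummies, and the remaining $d(N-h)$ dummies can be split into edges. ∎

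Theorems 1.1 and 1.3 now follow by combining Lemmas 2.4 and 5.1 with Lemmas 2.1 and 2.2.

## A Sparsification in Subexponential Time

We prove Theorem 1.2 by running the algorithm of Impagliazzo, Paturi, and Zane with thresholds $u^i$, for an integer $2\le u\le n$. The counting follows Calabro et al. All constants may depend on $d$.

*Proof of Theorem 1.2.* We view clauses as nonempty sets of literals, and we always delete a clause that contains another one. A *flower* is a pair $(j,H)$ with $0<|H|<j$ such that at least $u^{j-|H|}$ clauses of size $j$ contain $H$.

If there is no flower, we output the formula. Each literal then lies in fewer than $u^{j-1}$ clauses of each size $j\ge2$, so there are $O(nu^{d-1})$ clauses. Otherwise we choose a flower with $j$ minimal and, subject to this, $|H|$ maximal. The *heart branch* adds the clause $H$. The *petal branch* adds $C\setminus H$ for every clause $C\supseteq H$ of size $j$. The formula is equivalent to the disjunction of the two branches. Every added clause is a proper subset of an existing one, so it is new and contains no existing clause.

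We claim that at any time, a set $G$ with $0<|G|<i$ lies in at most $2u^{i-|G|}$ added clauses of size $i$. Such clauses are added only in steps with $j>i$. Just before such a step, fewer than $u^{i-|G|}$ clauses of size $i$ contain $G$, by the minimality of $j$. A heart branch adds at most one more. A petal branch adds fewer than $u^{i-|G|}$ more, as otherwise $(j,H\cup G)$ would be a flower. This proves the claim.

Fix a path from the root to a leaf of the branching tree, and let $A_i$ be the number of clauses of size $i$ added along it. We have $A_1\le2n$. An added clause of size $i\ge2$ either survives to the leaf or is deleted by a smaller added clause. By the claim,
$$A_i\le2nu^{i-1}+\sum_{h<i}2u^{i-h}A_h ,$$
and so $A_i=O(nu^{i-1})$ by induction. A petal branch that adds clauses of size $i$ adds at least $u^i$ of them. The path therefore has length $n^{O(1)}$ and contains $O(n/u)$ petal branches. Hence the tree has $n^{O(n/u)}$ leaves.

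Taking $u=\lceil n^{1-\gamma}\log n\rceil$ gives the bound for $d$-SAT. For Vertex Cover, first reduce to $2k$ vertices and write the edges as positive clauses. The algorithm preserves the set of satisfying assignments and creates only positive clauses. Each leaf is thus a Vertex Cover instance in which some vertices are already chosen, and the case $d=2$ gives the stated size. ∎
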